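\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Gradient noise and hyperbolicity]{Can gradient noise replace hyperbolicity and prevent shocks?}
\author{Claude}
\date{Autonomous unpublished manuscript}

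\begin{abstract}
We study first order systems on the torus whose components are perturbed by spatially constant Stratonovich gradient noise. These equations lie exactly on the boundary of the stochastic parabolicity condition. Suppose that any two components move relative to each other as a nondegenerate Brownian motion, of arbitrarily small intensity. We prove that then every smooth first order system, even an elliptic or fully nonlinear one, is locally well-posed in Sobolev spaces. The condition on the noise is necessary for this conclusion. For linear systems, well-posedness in $L^p(\Omega;L^q)$ is decided by $q$ alone. For a class of conservation laws which includes nonlinear elastodynamics and the nonlinear Maxwell equations, the same noise excludes shocks almost surely. If the flux is Lipschitz, all smooth data have global smooth solutions, in every dimension. In dimension one we also obtain this for the usual polynomial stresses.
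\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $\T^d=(\R/2\pi\Z)^d$ and let $W$ be a standard $m$-dimensional Brownian motion with respect to a filtration which satisfies the usual conditions. We consider unknowns $u=(u_1,\dots,u_n)$, where the block $u_i$ takes values in $\R^{N_i}$, and the system
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
du_i&=F_i(t,x,u,\nabla u)\,dt+\sum_{k=1}^m B_{ik}u_i\circ dW^k, && t\in\R_+,\ x\in\T^d,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $F$ is smooth, $u_0$ is deterministic, and $B_{ik}=(\sigma_ie_k)\cdot\nabla$ for constant matrices $\sigma_i\in\R^{d\times m}$. Thus the noise only translates the $i$-th block, by $\sigma_iW(t)$. The It\^o form of \eqref{eq:main} is
\begin{equation}\label{eq:ito}
du_i=\Big(\frac12\sum_k B_{ik}^2u_i+F_i\Big)dt+\sum_k B_{ik}u_i\,dW^k .
\end{equation}
The classical stochastic parabolicity condition \cite{KR} requires the second order term to dissipate strictly more energy than the noise supplies. In \eqref{eq:ito} the two contributions cancel exactly.

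Brze\'zniak and Veraar \cite{BV} showed that the classical condition does not give the true limit of well-posedness. They proved that
\[du=\Delta u\,dt+2(\alpha\partial_x+\beta|\partial_x|)u\,dW\]
is well-posed in $L^p(\Omega;L^q(\T))$ when $2\alpha^2+2\beta^2(p-1)$ is less than $1$, and ill-posed when it is greater than $1$, whatever $q\in(1,\infty)$ is. They offered the example as a guide to a general theory, and did not treat the case of equality. For $\beta=0$ that case is \eqref{eq:main} with $n=1$ and $F=0$, and it is solved by a translation. We will see that for systems the case of equality is very different: the noise, without dissipating anything, becomes the source of well-posedness.

\subsection{Known results}
Strict $p$-dependent parabolicity conditions were later found for systems in \cite{DLZ} and for variational equations in \cite{GHV}. See \cite{AV} for $L^p(L^q)$-estimates. These results need a positive amount of leftover diffusion.

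Degenerate linear systems were treated by Gerencs\'er, Gy\"ongy and Krylov \cite{GGK}, with the same gradient noise in all components. For equations of the form \eqref{eq:main} their assumptions say that the first order coefficients are scalar, or symmetric if $q=2$. Likewise, the methods for noise operators which generate groups, as in \cite{BNVW}, start from a Stratonovich drift which is well-posed by itself.

Without noise, hyperbolicity is necessary for well-posedness in $C^\infty$. This is the Lax--Mizohata theorem \cite{Lax57,Miz}; see \cite{Met} for nonlinear systems. Symmetric hyperbolic quasilinear systems are locally well-posed in $H^{s,2}$ for $s>1+d/2$ \cite{Kato}. Even with constant coefficients they are ill-posed in $L^q$, $q\ne2$, unless the coefficient matrices commute \cite{Bre}. Genuinely nonlinear systems form shocks \cite{Lax64}.

Whether gradient noise can remove such obstructions has been a central question since the work of Flandoli, Gubinelli and Priola \cite{FGP} on linear transport equations. They pointed out that a constant noise may have no effect on a nonlinear equation, since it can be removed by a change of frame. Shock formation under transport noise is studied in \cite{ABT}. For viscous equations, a strong and rapidly oscillating noise prevents or delays blow-up with high probability \cite{FL,FGL,Agr}. Almost sure global results for conservative linear noise are known when the noise is dispersive, of order two or three \cite{DT,CG}. For transport noise in wave equations see \cite{LL}.

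The work closest to ours is due to Bernardi and Lanconelli \cite{BL}. They showed that the weakly hyperbolic system $\partial_tu=v$, $\partial_tv=-\ii\partial_xu$ on $\R$ becomes well-posed in $H^\infty$ when $\sigma\partial_xu\circ dW$ is added to the first equation. This is a linear, constant coefficient instance of the phenomenon studied here.

\subsection{New considerations at the threshold of parabolicity}
Our condition involves only the relative motion of the blocks.
\begin{enumerate}
\item[\textbf{(R)}] For all $i\neq j$ the matrix $\sigma_i-\sigma_j$ has rank $d$.
\end{enumerate}
It holds if the blocks are translated by independent $d$-dimensional Brownian motions of any positive intensity, and one block may be left without noise. If $d=1$, a single Brownian motion and distinct numbers $\sigma_i$ suffice. The main results are as follows.
\begin{itemize}
\item \emph{Hyperbolicity is not needed.} Let $N_i=1$ for all $i$, and let $q\in[2,\infty)$. Under \textbf{(R)}, problem \eqref{eq:main} is locally well-posed in $H^{s,q}$ for \emph{every} smooth $F$ and every integer $s>2+d/q$. For quasilinear $F$ it suffices that $s>1+d/q$ (Theorems \ref{thm:local} and \ref{thm:fully}). If \textbf{(R)} fails, then some linear system with smooth data has no solution (Theorem \ref{thm:sharp}).
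\item \emph{The roles of $p$ and $q$ found in \cite{BV} are reversed.} Under \textbf{(R)}, a non-diagonal linear system with constant coefficients and $N_i=1$ satisfies an $L^p(\Omega;L^q)$-estimate, where $0<p<\infty$ and $1<q<\infty$, if and only if $q\ge2$ (Theorem \ref{thm:sharp}).
\item \emph{Shocks do not form.} Assume \textbf{(R)} and $F_i=\sum_{j\ne i}\Div f_{ij}(u_j)$. Almost surely, a smooth solution stays smooth as long as it stays bounded. It is global if the $f_{ij}$ are Lipschitz (Theorem \ref{thm:global}).
\end{itemize}
The last result applies to elastodynamics and to Maxwell's equations, whose energy the noise conserves pathwise. For the $p$-system
\begin{equation}\label{eq:psystem}
dw=\partial_xv\,dt,\qquad dv=\partial_xf(w)\,dt+\sigma\partial_xv\circ dW,\qquad \sigma\ne0,
\end{equation}
we also prove global smoothness when $f$ is a polynomial of odd degree with positive leading coefficient (Theorem \ref{thm:poly}). This includes the cubic string $f(w)=w+w^3$ and the mixed type equation with $f(w)=w^3-w$.

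The mechanism is visible in Hadamard's example, the Cauchy--Riemann system, which is \eqref{eq:psystem} with $f(w)=-w$. By It\^o's formula, $M(t)=\E(|\hat w(t,\xi)|^2+|\hat v(t,\xi)|^2)$ satisfies
\[M''+\tfrac12\sigma^2\xi^2M'=4\xi^2M .\]
The growth rate is $2|\xi|$ if $\sigma=0$, but it is at most $8/\sigma^2$ for all $\xi$ if $\sigma\neq0$. The noise does not damp either component, but it damps their correlation at a parabolic rate. We exploit this by a change of unknown which turns every first order coupling between different blocks into terms of order zero.

\subsection{Additional remarks}
The change of unknown is a version of Zvonkin's transformation \cite{Zvo} and of the It\^o--Tanaka trick \cite{FGP}, applied here to the top order terms of the equation. The averaging behind it is related to stabilization by noise \cite{ACW}. For \eqref{eq:psystem}, one of the new unknowns is the variable used in viscoelasticity by Andrews \cite{And} and Pego \cite{Pego}. To pass from estimates to solutions we use the method of Bona and Smith \cite{BS}.

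Some restriction on $F$ is needed to exclude shocks, because the noise has no effect on a system of uncoupled Burgers equations. We do not know whether the amplitude can blow up for polynomial stresses when $d\ge2$, or for the pressure laws of gas dynamics.

\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:pre} collects analytic tools and sets up a calculus in moving frames.
\item Section \ref{sec:local} proves local well-posedness.
\item Section \ref{sec:sharp} treats linear systems and shows that \textbf{(R)} and $q\ge2$ are needed.
\item Section \ref{sec:global} contains the global results.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and Fourier multipliers}
Throughout, $s$ and $s'$ are nonnegative integers. We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$, and $\|\phi\|_{s,q}=\|(\partial^\gamma\phi)_{|\gamma|\le s}\|_q$ for the norm of the Sobolev space $H^{s,q}$. For block vectors we use $\|u\|_{s,q}^q=\sum_i\|u_i\|_{s,q}^q$. The following facts are standard consequences of the Gagliardo--Nirenberg, Sobolev and H\"older inequalities; cf.\ \cite[Chapter 13]{Tay}.

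\begin{facts}\label{facts}
Let $q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $|\gamma_1|+\dots+|\gamma_a|\le s$, then
\[\|\partial^{\gamma_1}\phi_1\cdots\partial^{\gamma_a}\phi_a\|_q\le C\sum_b\|\phi_b\|_{s,q}\prod_{b'\ne b}\|\phi_{b'}\|_\infty .\]
In particular $\|G(\cdot,\phi)\|_{s,q}\le C(\|\phi\|_\infty)(1+\|\phi\|_{s,q})$ for smooth $G$.
\item If $|\gamma|\le s$, then $\|[\partial^\gamma,a]\partial_l\phi\|_q\le C(\|\nabla a\|_\infty\|\phi\|_{s,q}+\|a\|_{s,q}\|\nabla\phi\|_\infty)$.
\item If $r\ge q$ and $r>d$, then $\|a\phi\|_q\le C\|a\|_r\|\phi\|_{1,q}$.
\item If $s>1+d/q$, then $H^{s,q}\hookrightarrow H^{2,r}\hookrightarrow C^1$ for some finite $r\ge q$ with $r>d$. Moreover, $\|\phi\|_\infty\le C\|\phi\|_q^\theta\|\phi\|_{s,q}^{1-\theta}$ with $\theta=1-\frac d{sq}$.
\end{enumerate}
\end{facts}

Put $\sigma_0=0$, and for $0\le i,j\le n$ let
\[D_{ijk}=B_{jk}-B_{ik},\qquad \Delta_{ij}=\sum_kD_{ijk}^2 .\]
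The symbol of $\Delta_{ij}$ is $-|(\sigma_j-\sigma_i)^\top\xi|^2$. Hence \textbf{(R)} says that $\Delta_{ij}$ is elliptic for distinct $i,j\ge1$. In that case we define, for $\lambda\ge1$ and $1\le l\le d$,
\[P_{ij}^l=(\lambda-\tfrac12\Delta_{ij})^{-1}\partial_l .\]
By the definition and the Marcinkiewicz multiplier theorem, for $q\in(1,\infty)$,
\begin{equation}\label{eq:P}
\tfrac12\Delta_{ij}P_{ij}^l\phi=\lambda P_{ij}^l\phi-\partial_l\phi,\qquad
\lambda^{1/2}\|P_{ij}^l\phi\|_{s,q}+\|P_{ij}^l\phi\|_{s+1,q}\le C\|\phi\|_{s,q},
\end{equation}
where $C$ does not depend on $\lambda$.

\subsection{Moving frames}
For a process $\phi$ and $0\le i\le n$ let
\[\phi^{[i]}(t,x)=\phi(t,x-\sigma_iW(t)).\]
If $h$ and $g_k$ are progressively measurable with locally bounded paths in $L^2$, we write
\[d_i\phi=h\,dt+\sum_kg_k\,dW^k\quad\text{to mean}\quad d\phi^{[i]}=h^{[i]}\,dt+\sum_kg_k^{[i]}\,dW^k\ \text{ in }L^2 .\]
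Thus $d_0$ is the usual It\^o differential. By the stochastic Fubini theorem, suitable versions satisfy the last identity for almost every $x$, so the finite dimensional It\^o formula can be applied pointwise. Translations commute with pointwise operations and Fourier multipliers, and they preserve all our norms. Therefore $d_i$ obeys It\^o's product and chain rules and commutes with Fourier multipliers.

\begin{lemma}\label{lem:frame}
Suppose that $d_j\phi=h\,dt+\sum_kg_k\,dW^k$, where $\phi$ and $g_k$ have locally bounded paths in $H^{2,2}$ and $H^{1,2}$ respectively. Then
\[d_i\phi=\Big(h+\frac12\Delta_{ij}\phi+\sum_kD_{ijk}g_k\Big)dt+\sum_k(D_{ijk}\phi+g_k)\,dW^k .\]
\end{lemma}
\begin{proof}
The $\xi$-th Fourier coefficient of $\phi^{[i]}$ is that of $\phi^{[j]}$ multiplied by $\exp(\ii\xi\cdot(\sigma_j-\sigma_i)W)$. Apply the product rule for each $\xi\in\Z^d$.
\end{proof}

\section{Local well-posedness without hyperbolicity}\label{sec:local}

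\subsection{Solution concepts}
Let $q\in[2,\infty)$. If $F$ is nonlinear we assume $s>1+d/q$. If $F$ is linear we allow all $s\ge0$ and understand $F$ in the sense of distributions.

\begin{definition}
Let $\rho$ be a bounded stopping time. An \emph{$H^{s,q}$-solution of \eqref{eq:main} on $[0,\rho]$} is an adapted process with paths in $C([0,\rho];H^{s,q})$ which starts at $u_0$ and satisfies \eqref{eq:ito} when tested against smooth functions.

A process is a \emph{solution on $[0,\tau)$} if it is a solution on $[0,\rho_\nu]$ for a sequence of bounded stopping times $\rho_\nu<\tau$ which increases to $\tau$. It is \emph{maximal} if $\sup_{t<\tau}\|u(t)\|_{s,q}=\infty$ almost surely on $\{\tau<\infty\}$.
\end{definition}

In particular a maximal solution has $\tau>0$ almost surely. We give its norm the value $\infty$ for $t\ge\tau$. By Lemma \ref{lem:frame}, for $s\ge2$ the equation is equivalent to
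\begin{equation}\label{eq:frameeq}
d_iu_i=F_i\,dt,\qquad 1\le i\le n .
\end{equation}

\begin{definition}\label{def:wp}
Problem \eqref{eq:main} is \emph{locally well-posed in $H^{s,q}$} if the following hold.
\begin{enumerate}[$(1)$]
\item For every $u_0\in H^{s,q}$ there is a maximal $H^{s,q}$-solution $(u,\tau)$, and every $H^{s,q}$-solution starting at $u_0$ is a restriction of it.
\item If $u_0\in C^\infty$, then almost surely $u\in C([0,\tau);C^\infty)$.
\item If $\tilde u$ is the maximal solution starting at $\tilde u_0$, then for all $T,\eta>0$,
\[\P\Big(\tau>T,\ \sup_{t\le T}\|\tilde u(t)-u(t)\|_{s,q}>\eta\Big)\to0\quad\text{as }\tilde u_0\to u_0\text{ in }H^{s,q}.\]
\end{enumerate}
\end{definition}

\subsection{Well-posedness results}
We begin with quasilinear systems,
\begin{equation}\label{eq:quasi}
F_i=\sum_{j=1}^n\sum_{l=1}^dA_{ij}^l(t,x,u)\,\partial_lu_j+f_i(t,x,u),
\end{equation}
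where the $N_i\times N_j$ matrices $A_{ij}^l$ and the vectors $f_i$ are smooth. Only the diagonal blocks are restricted.
\begin{enumerate}
\item[\textbf{(D)}] Either every $A_{ii}^l$ is a scalar function times the identity matrix, or $q=2$ and every $A_{ii}^l$ is symmetric.
\end{enumerate}

\begin{theorem}\label{thm:local}
Let $q\in[2,\infty)$ and $s>1+d/q$. Let $F$ be of the form \eqref{eq:quasi}, and assume {\rm\textbf{(R)}} and {\rm\textbf{(D)}}. Then \eqref{eq:main} is locally well-posed in $H^{s,q}$.
\end{theorem}

\begin{remark}
If all $N_i=1$, then \textbf{(D)} holds automatically, and the theorem applies to every quasilinear system. For $q=2$ the condition on $s$ is the classical one for symmetric hyperbolic systems. For $q>d$ two derivatives suffice.
\end{remark}

The proof rests on the following linear estimate.

\begin{proposition}\label{prop:linear}
Assume {\rm\textbf{(R)}}. Let $2\le q\le r<\infty$ with $r>d$, let $\eps\in[0,1]$, and let $\rho\le T$ be a stopping time. Let $A_{ij}^l$ be adapted processes which are continuous in $H^{2,r}$ and satisfy {\rm\textbf{(D)}}. Suppose that on $[0,\rho]$,
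\begin{equation}\label{eq:coeff}
d_iA_{ij}^l=\alpha_{ij}^l\,dt+\sum_k\beta_{ijk}^l\,dW^k,\qquad
\|A_{ij}^l\|_{2,r}+\|\alpha_{ij}^l\|_r+\|\beta_{ijk}^l\|_\infty\le M .
\end{equation}
Let $u$ be adapted and continuous in $H^{2,q}$, with $u(0)$ deterministic, and suppose that on $[0,\rho]$,
\[d_iu_i=\Big(\eps\Delta u_i+\sum_{j,l}A_{ij}^l\partial_lu_j+f_i\Big)dt,\qquad \|f\|_q\le M\|u\|_q+\psi,\]
where $\psi\ge0$ is adapted and continuous. Then for all $p\in(0,\infty)$,
\[\E\sup_{t\le\rho}\|u(t)\|_q^p\le C\Big(\|u(0)\|_q^p+\E\sup_{t\le\rho}\psi(t)^p\Big).\]
The constant depends only on $p,q,r,M,T$, the $\sigma_i$ and the dimensions.
\end{proposition}

\begin{proof}
Write $F_i=\sum_{j,l}A_{ij}^l\partial_lu_j+f_i$ and $\mathcal A_i=\sum_lA_{ii}^l\partial_l$. Define
\begin{equation}\label{eq:z}
y_{ij}^l=P_{ij}^lu_j\quad(j\ne i),\qquad z_i=u_i+\sum_{j\ne i}\sum_lA_{ij}^ly_{ij}^l .
\end{equation}
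By \eqref{eq:P} we can fix $\lambda$, depending only on the listed quantities, such that $\|z-u\|_q\le\frac12\|u\|_q$. Hence it is enough to estimate $z$.

We have $d_jy_{ij}^l=(\eps\Delta y_{ij}^l+P_{ij}^lF_j)\,dt$. Lemma \ref{lem:frame} and the identity in \eqref{eq:P} give
\[d_iy_{ij}^l=\big(\eps\Delta y_{ij}^l+P_{ij}^lF_j+\lambda y_{ij}^l-\partial_lu_j\big)dt+\sum_kD_{ijk}y_{ij}^l\,dW^k .\]
When the product rule is applied to \eqref{eq:z}, the term $-\partial_lu_j$ cancels the coupling $A_{ij}^l\partial_lu_j$ in the equation for $u_i$. What remains is
\begin{equation}\label{eq:dz}
d_iz_i=(\eps\Delta z_i+\mathcal A_iz_i+h_i)\,dt+\sum_kg_{ik}\,dW^k ,
\end{equation}
where, with the indices $i,j,l$ omitted from $A,\alpha,\beta,P$ and $y$,
\begin{align*}
g_{ik}&=\sum_{j\ne i}\sum_l\big(AD_{ijk}y+\beta_ky\big),\\
h_i&=f_i+\sum_{j\ne i}\sum_l\Big(APF_j+\lambda Ay+\alpha y+\sum_k\beta_kD_{ijk}y-\eps[\Delta,A]y-\mathcal A_i(Ay)\Big).
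\end{align*}

We claim that
\begin{equation}\label{eq:hg}
\|h_i\|_q+\|g_{ik}\|_q\le C(\|u\|_q+\psi).
\end{equation}
Indeed, $A$ is bounded in $C^1$ and $\|y\|_{1,q}\le C\|u\|_q$. Writing $A\partial_lu=\partial_l(Au)-(\partial_lA)u$ in $F_j$, we see from \eqref{eq:P} that $\|PF_j\|_q\le C(\|u\|_q+\psi)$. The terms $\alpha y$ and $(\Delta A)y$ are bounded by Facts \ref{facts}(iii). Apart from $f_i$, every other term is a bounded function times $y$ or $\nabla y$. This proves \eqref{eq:hg}.

By Facts \ref{facts}(iii) we have $z_i\in H^{2,q}$. Integration by parts and \textbf{(D)} give
\[\int|z_i|^{q-2}z_i\cdot\Delta z_i\le0,\qquad
\int|z_i|^{q-2}z_i\cdot\mathcal A_iz_i=-\frac1q\sum_l\int|z_i|^{q-2}z_i\cdot(\partial_lA_{ii}^l)z_i .\]
The last expression is at most $C\|z_i\|_q^q$. Now Lemma \ref{lem:moment} applies to \eqref{eq:dz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
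Fix $r$ and $\theta$ as in Facts \ref{facts}(iv). For $\delta\in(0,1]$ let $J_\delta$ be the multiplier with symbol $\chi(\delta\xi)$, where $\chi\in C_c^\infty(\R^d)$ is real, even and equal to $1$ near $0$. The operators $J_\delta$ are uniformly bounded on $H^{s,q}$ and converge strongly to the identity. Moreover, for $s'\ge s$,
\[\|J_\delta u_0-u_0\|_q\le C\delta^s\|u_0\|_{s,q},\qquad\|J_\delta u_0\|_{s',q}\le C\delta^{s-s'}\|u_0\|_{s,q}.\]

{\em Step 1} - Approximation. Put $\eps=\delta^{s+1}$ and consider
\begin{equation}\label{eq:visc}
d_iu_i^\delta=\big(\eps\Delta u_i^\delta+F_i(t,x,u^\delta,\nabla u^\delta)\big)dt,\qquad u^\delta(0)=J_\delta u_0 .
\end{equation}
For $v_i=(u_i^\delta)^{[i]}$ this is a pathwise equation $\partial_tv=\eps\Delta v+G(t,W(t),v)$, where $G$ is composed of $F$ and translations. For each $s'\ge s$, the map $G:\R_+\times\R^m\times H^{s',q}\to H^{s'-1,q}$ is continuous, and Lipschitz in $v$ on bounded sets. Locally uniformly in $t$ it satisfies
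\[\|G(t,\cdot,v)\|_{s'-1,q}\le C(\|v\|_{s,q})(1+\|v\|_{s',q}).\]
The semigroup $e^{t\eps\Delta}$ maps $H^{s'-1,q}$ to $H^{s',q}$ with norm at most $C_\eps(1+t^{-1/2})$. Picard iteration therefore gives an adapted maximal $H^{s,q}$-solution of \eqref{eq:visc}. By the last display and the singular Gronwall inequality, it is continuous in every $H^{s',q}$ throughout its lifetime.

{\em Step 2} - Uniform estimates. Fix $T$, and let $R$ be larger than $\|J_\delta\tilde u_0\|_{s,q}+1$ for all $\delta$ and all $\tilde u_0$ with $\|\tilde u_0-u_0\|_{s,q}\le1$. Constants may depend on $R$ and $T$, but not on $\delta$. Let
\[\rho^\delta=T\wedge\inf\{t:\|u^\delta(t)\|_{s,q}\ge R\}.\]
By Lemma \ref{lem:frame},
\[d_iu_j^\delta=\big(\eps\Delta u_j^\delta+F_j+\tfrac12\Delta_{ij}u_j^\delta\big)dt+\sum_kD_{ijk}u_j^\delta\,dW^k .\]
On $[0,\rho^\delta]$ the drift is bounded in $L^r$ and the diffusion coefficients are bounded in $L^\infty$. It\^o's formula for $A_{ij}^l(t,x-\sigma_iW(t),(u^\delta)^{[i]}(t,x))$ then shows that the coefficients $A_{ij}^l(t,x,u^\delta)$ satisfy \eqref{eq:coeff} with $M=M(R,T)$.

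Let $s'\ge s$. The blocks $(\partial^\gamma u_i^\delta)_{|\gamma|\le s'}$ solve a linear system with coefficients $I\otimes A_{ij}^l$, which again satisfy \textbf{(D)}. The remainders $\sum_{j,l}[\partial^\gamma,A_{ij}^l]\partial_lu_j^\delta+\partial^\gamma[f_i(t,\cdot,u^\delta)]$ are bounded in $L^q$ by $C(1+\|u^\delta\|_{s',q})$. Proposition \ref{prop:linear} yields
\begin{equation}\label{eq:high}
\Big(\E\sup_{t\le\rho^\delta}\|u^\delta\|_{s',q}^2\Big)^{1/2}\le C(1+\|J_\delta u_0\|_{s',q})\le C\delta^{s-s'} .
\end{equation}

{\em Step 3} - Differences. Let $\mu=\|\tilde u_0-u_0\|_{s,q}\le1$ and $\delta'\le\delta$. Let $\tilde u^{\delta'}$ be the approximation associated with $\tilde u_0$, with viscosity $\eps'$ and stopping time $\tilde\rho^{\delta'}$. Put $\rho=\rho^\delta\wedge\tilde\rho^{\delta'}$ and $w=u^\delta-\tilde u^{\delta'}$. Suppressing $(t,x)$, we have
\begin{align*}
d_iw_i&=\Big(\eps'\Delta w_i+\sum_{j,l}A_{ij}^l(\tilde u^{\delta'})\partial_lw_j+E_i\Big)dt,\\
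E&=\sum_l\big(A^l(u^\delta)-A^l(\tilde u^{\delta'})\big)\partial_lu^\delta+f(u^\delta)-f(\tilde u^{\delta'})+(\eps-\eps')\Delta u^\delta .
\end{align*}
On $[0,\rho]$ we have $\|E\|_q\le C(\|w\|_q+\eps)$. Proposition \ref{prop:linear} and Facts \ref{facts}(iv) give
\[\Big(\E\sup_{t\le\rho}\|w\|_\infty^2\Big)^{1/2}\le C\Big(\E\sup_{t\le\rho}\|w\|_q^{2\theta}\Big)^{1/2}\le C(\delta^s+\mu)^\theta\le C(\delta^{s-d/q}+\mu^\theta).\]
Next, for $|\gamma|\le s$ the commutators $[\partial^\gamma,A^l(\tilde u^{\delta'})]\partial_lw$ are bounded in $L^q$ by $C\|w\|_{s,q}$, and
\[\|E\|_{s,q}\le C\big(\|w\|_{s,q}+\|w\|_\infty\|u^\delta\|_{s+1,q}+\eps\|u^\delta\|_{s+2,q}\big).\]
Apply Proposition \ref{prop:linear} with $p=1$ to $(\partial^\gamma w)_{|\gamma|\le s}$. By \eqref{eq:high} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cauchy}
\E\sup_{t\le\rho}\|w\|_{s,q}\le C\big(\varpi(\delta)+\delta^{-1}\mu^\theta\big),
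\end{equation}
where $\varpi(\delta)=\delta^{s-1-d/q}+\sup_{\delta'\le\delta}\|J_{\delta'}u_0-u_0\|_{s,q}$ tends to $0$ with $\delta$.

{\em Step 4} - Existence. For a path $a$ let $S_a(t)=\sup_{t'\le t}\|a(t')\|_{s,q}$. For maximal solutions, $S_a$ is continuous with values in $[0,\infty]$. For two such paths with initial norms below $R$, put
\[e(a,b)=\sup\big\{\|a(t)-b(t)\|_{s,q}:\ t\le T,\ S_a(t)<R,\ S_b(t)<R\big\}.\]
Then
\begin{equation}\label{eq:S}
|S_a(t)\wedge R-S_b(t)\wedge R|\le e(a,b),\qquad t\le T .
\end{equation}
This is clear until one of $S_a,S_b$ reaches $R$. Afterwards both terms lie in $[R-e(a,b),R]$.

Choose $\delta_\nu\downarrow0$ with $\sum_\nu\varpi(\delta_\nu)<\infty$ and write $u^\nu=u^{\delta_\nu}$. By \eqref{eq:cauchy} with $\mu=0$, almost surely $\sum_\nu e(u^\nu,u^{\nu+1})<\infty$ for all large integers $R$ and $T$. By \eqref{eq:S}, the limit $S=\lim_\nu S_{u^\nu}$ exists and is a continuous adapted process with values in $[0,\infty]$. Since $S(0)=\|u_0\|_{s,q}$, the stopping time $\tau=\inf\{t:S(t)=\infty\}$ is positive. It is announced by the times $R\wedge\inf\{t:S(t)\ge R\}$.

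Given $t<\tau$, choose $T\ge t$ and $R>S(t)$. Then $S_{u^\nu}(t)<R$ for large $\nu$, so $u^\nu$ converges in $C([0,t];H^{s,q})$. The limit $u$ satisfies $S_u=S$ on $[0,\tau)$. Passing to the limit pathwise in \eqref{eq:visc} gives \eqref{eq:frameeq}. Thus $(u,\tau)$ is a maximal solution.

{\em Step 5} - Uniqueness, smoothness and continuity. The verification of \eqref{eq:coeff} and the $L^q$-estimate in Step 3 use only $H^{s,q}$-regularity. They apply to two solutions with $\eps=\eps'=0$ and $w(0)=0$, and give $w=0$ up to the time when either norm reaches $R$. Letting $R\to\infty$ proves property (1) of Definition \ref{def:wp}.

If $u_0$ is smooth, the middle term of \eqref{eq:high} is bounded in $\delta$. By Fatou's lemma, $u$ is almost surely locally bounded on $[0,\tau)$ in every $H^{s',q}$. Property (2) follows by interpolation.

Finally, $e$ is lower semicontinuous under the convergence of Step 4. So \eqref{eq:cauchy} and Fatou's lemma give
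\[\E\,e(u^\delta,u)+\E\,e(u^\delta,\tilde u)\le C\big(\varpi(\delta)+\delta^{-1}\mu^\theta\big).\]
Suppose that $S_u(T)\le R-1$ and $e(u^\delta,u)+e(u^\delta,\tilde u)\le\eta<1$. Then by \eqref{eq:S} none of the three norms reaches $R$ on $[0,T]$, and hence $\sup_{t\le T}\|u-\tilde u\|_{s,q}\le\eta$. Property (3) follows from Markov's inequality on letting $\mu\to0$, then $\delta\to0$, and then $R\to\infty$.
\end{proof}

The block structure allows us to remove the assumption of quasilinearity. The result is a counterpart of the Cauchy--Kovalevskaya theorem in which noise takes the place of analyticity.

\begin{theorem}\label{thm:fully}
Assume {\rm\textbf{(R)}} and $N_i=1$ for all $i$. Let $q\in[2,\infty)$ and $s>2+d/q$. Then for every smooth $F$, problem \eqref{eq:main} is locally well-posed in $H^{s,q}$.
\end{theorem}

\begin{proof}
Write $F=F(t,x,u,\zeta)$, where $\zeta_{jl}$ stands for $\partial_lu_j$, and let $a_{ij}^l=\partial F_i/\partial\zeta_{jl}$. With all coefficients evaluated at $(t,x,u,\zeta)$, consider
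\begin{align*}
d_iu_i&=\Big(\sum_{j,l}a_{ij}^l(\partial_lu_j-\zeta_{jl})+F_i\Big)dt,\\
d_i\zeta_{ib}&=\Big(\sum_{j,l}a_{ij}^l\partial_l\zeta_{jb}+\sum_j\frac{\partial F_i}{\partial u_j}\zeta_{jb}+\frac{\partial F_i}{\partial x_b}\Big)dt,\qquad1\le b\le d .
\end{align*}
This is a quasilinear system for the blocks $(u_i,\zeta_{i1},\dots,\zeta_{id})$, with $A_{ij}^l=a_{ij}^lI_{d+1}$. By Theorem \ref{thm:local} it is locally well-posed in $H^{s-1,q}$. Every $H^{s,q}$-solution $u$ of \eqref{eq:main} gives a solution $(u,\nabla u)$ of it. It remains to show that the solution starting at $(u_0,\nabla u_0)$ satisfies $\zeta=\nabla u$.

By property (3) we may assume that $u_0$ is smooth, and then so is the solution. The differences $w_{ib}=\partial_bu_i-\zeta_{ib}$ vanish initially and satisfy
\[d_iw_{ib}=\Big(\sum_{j,l}a_{ij}^l\partial_lw_{jb}+\sum_j\frac{\partial F_i}{\partial u_j}w_{jb}+\sum_{j,l}\partial_b\big[a_{ij}^l(t,\cdot,u,\zeta)\big]w_{jl}\Big)dt .\]
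After stopping as in Step 2 above, Proposition \ref{prop:linear} with $\psi=0$ gives $w=0$.
\end{proof}

\begin{example}
The shallow water equations for $n$ layers with depths $h_i>0$ and velocities $v_i$ are
\[\partial_th_i+\Div(h_iv_i)=0,\qquad\partial_tv_i+v_i\cdot\nabla v_i+\nabla h_i+\sum_{j\ne i}\varrho_{ij}\nabla h_j=0,\]
where the constants $\varrho_{ij}$ depend on the densities. Shear between the layers can destroy hyperbolicity \cite{Ovs}. In the variables $u_i=(2\sqrt{h_i},v_i)$ the system has polynomial coefficients and symmetric diagonal blocks. This change of variables preserves the form \eqref{eq:frameeq}, and $\sqrt{h_i}$ stays positive because it solves a linear transport equation in frame $i$. Hence, if each layer is translated by its own Brownian motion, the system is locally well-posed in $H^{s,2}$ for $s>1+d/2$, for any shear and any densities.
\end{example}

\section{Well-posedness and sharpness in the $L^p(L^q)$-setting}\label{sec:sharp}

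In this section $N_i=1$ for all $i$, and
\[F_i=\sum_{j,l}A_{ij}^l(t,x)\,\partial_lu_j\]
with smooth real deterministic coefficients. If the matrices $A^l$ are constant and diagonal, then each component is merely translated, and every $L^q$-norm is conserved.

\begin{theorem}\label{thm:sharp}
\
\begin{enumerate}[(i)]
\item Assume {\rm\textbf{(R)}} and let $q\in[2,\infty)$. For every $u_0\in L^q$ there is a unique $L^q$-solution on $[0,\infty)$. For all $p,T\in(0,\infty)$ there is a constant $C$, independent of $u_0$, such that
\begin{equation}\label{eq:LpLq}
\E\sup_{t\le T}\|u(t)\|_q^p\le C\|u_0\|_q^p .
\end{equation}
\item Assume {\rm\textbf{(R)}} and let $q\in(1,2)$. Suppose that the $A^l$ are constant and not all diagonal. Then there are $c_0,t_0>0$ such that for all $t\in(0,t_0]$ and $K>0$, some trigonometric polynomial $u_0\ne0$ satisfies
\[\P\big(\|u(t)\|_q\ge K\|u_0\|_q\big)\ge c_0 .\]
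In particular \eqref{eq:LpLq} fails for all $p,T>0$.
\item If {\rm\textbf{(R)}} fails, then there are constant matrices $A^l$ and $u_0\in C^\infty$ for which no solution exists on any interval $[0,\rho]$ with $\P(\rho>0)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By Lemma \ref{lem:frame} with $j=0$, the coefficients satisfy \eqref{eq:coeff}. For smooth $u_0$, Theorem \ref{thm:local} gives a smooth maximal solution. Proposition \ref{prop:linear} applies to $u$ and to $(\partial^\gamma u)_{|\gamma|\le s}$ with $\psi=0$, and with $M$ independent of the stopping time. Hence $\tau=\infty$ and \eqref{eq:LpLq} holds. Existence for $u_0\in L^q$ follows by density.

For uniqueness let $u$ be an $L^q$-solution with $u_0=0$. Put $w=(1-\Delta)^{-1}u$ and $\mathcal A=\sum_lA^l\partial_l$. Then $w$ is continuous in $H^{2,q}$ and $d_iw_i=(\mathcal Aw+f)_i\,dt$, where $f=(1-\Delta)^{-1}[\Delta,\mathcal A]w$. The commutator is a second order operator with smooth coefficients, so $\|f\|_q\le C\|w\|_q$. By Proposition \ref{prop:linear}, $w=0$.

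(ii): We may assume that $A_{12}^l\neq0$ for some $l$. The idea is that a narrow bump in $u_2$ deposits a fixed part of its $L^2$-norm in $u_1$, spread along a Brownian path.

We use \eqref{eq:z}--\eqref{eq:hg} in $L^2$. Here $\eps,f,\alpha,\beta$ vanish, $\mathcal A_i=a_i\cdot\nabla$ for constant vectors $a_i$, and
\[g_{ik}=\sum_{j\ne i}Q_{ijk}u_j,\qquad Q_{ijk}=\sum_lA_{ij}^lD_{ijk}P_{ij}^l .\]
Fix a nonzero real radial $\chi\in C_c^\infty(\R^d\setminus\{0\})$. For small $\eta>0$ let
\[\phi(x)=\eta^{d/2}\sum_{\xi\in\Z^d}\chi(\eta\xi)e^{\ii\xi\cdot x},\qquad u_0=(0,\phi,0,\dots,0),\qquad\psi_k=Q_{12k}\phi .\]
As $\eta\to0$, the symbol of $Q_{12k}$ at $\xi/\eta$ converges, with all derivatives on the support of $\chi$, to
\[-2\Big(\sum_lA_{12}^l\xi_l\Big)\frac{\xi\cdot(\sigma_2-\sigma_1)e_k}{|(\sigma_2-\sigma_1)^\top\xi|^2}.\]
For some $k$ this does not vanish identically. By Parseval's identity and Poisson summation, for small $\eta$,
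\begin{equation}\label{eq:bump}
c\le\sum_k\|\psi_k\|_2^2\le C,\qquad|\phi(x)|+|\psi_k(x)|\le C\eta^{-d/2}(1+|x|/\eta)^{-d-1},
\end{equation}
where $|x|$ is the distance to $0$ in $\T^d$. In particular $\|u_0\|_2\le C$ and $\|u_0\|_q\le C\eta^\vartheta$, where $\vartheta=d(\frac1q-\frac12)=d(\frac12-\frac1{q'})$.

Let $\eta\le t\le1$. Below, $O(\cdot)$ refers to the norm of $L^2(\Omega;L^2)$. The solution has the same frequency support as $\phi$, so $z-u=O(\eta)$ by (i). Put $X_i(t)=\sigma_iW(t)+ta_i$ and $v_i(t)=u_i(t,\cdot-X_i(t))$. The additional translation removes $\mathcal A_iz_i$ from \eqref{eq:dz}. Hence for $t'\le t$,
\[v_i(t')=v_i(0)+\sum_{j\ne i}\sum_k\int_0^{t'}Q_{ijk}v_j(\cdot+X_j-X_i)\,dW^k+O(t).\]
This gives $v(t')-u_0=O(t^{1/2})$. Inserting this bound into the stochastic integral, we obtain
\[v_1(t)=\Psi+O(t),\qquad\Psi=\sum_k\int_0^t\psi_k(\cdot+Y)\,dW^k,\qquad Y=X_2-X_1 .\]
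By \eqref{eq:bump}, $\E\|\Psi\|_2^2\ge ct$ and $\E\|\Psi\|_2^4\le Ct^2$. The Paley--Zygmund inequality gives $\P(\|\Psi\|_2^2\ge ct/2)\ge3c_0$, with $c_0>0$ independent of $t$ and $\eta$. If $t\le t_0$ and $t_0$ is small, then $\P(\|v_1(t)-\Psi\|_2^2>ct/8)\le c_0$. So with probability at least $2c_0$,
\begin{equation}\label{eq:dual}
\|u(t)\|_q\|\Psi\|_{q'}\ge\int v_1(t)\Psi\ge\tfrac12\|\Psi\|_2^2\ge ct/4 .
\end{equation}

Now fix $t$ and let $\eta\to0$. The function $\Gamma(x)=\sum_k\int_0^t|\psi_k(x+Y(t'))|^2dt'$ satisfies $\|\Gamma\|_1\le C$ and
\[\eta^d\,\Gamma(x)\le C\int_0^t\big(1+|x+Y(t')|/\eta\big)^{-2}dt' .\]
By \textbf{(R)}, for $t'\ne t''$ we have $Y(t')\ne Y(t'')$ in $\T^d$ almost surely. By Fubini's theorem, the occupation measure of $Y$ almost surely has no atoms. The last integral therefore decreases to $0$ for every $x$, and by Dini's theorem it does so uniformly. The Burkholder--Davis--Gundy inequality and dominated convergence give
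\[\E\|\Psi\|_{q'}^{q'}\le C\,\E\int\Gamma^{q'/2}\le C\,\E\|\Gamma\|_\infty^{q'/2-1}=o(\eta^{-\vartheta q'}).\]
Thus $\|u_0\|_q\|\Psi\|_{q'}\to0$ in probability. Together with \eqref{eq:dual} this proves (ii).

(iii): Suppose that $(\sigma_2-\sigma_1)^\top\xi^*=0$ with $\xi^*\ne0$. We may assume $\xi^*_l>0$ for some $l$. By Dirichlet's approximation theorem there are integers $k_\nu\to\infty$ and distinct $\xi^\nu\in\Z^d$ such that $\xi^\nu-k_\nu\xi^*\to0$. Then $(\sigma_2-\sigma_1)^\top\xi^\nu\to0$, and we may assume $\xi_l^\nu\ge c|\xi^\nu|>0$.

Take $F_1=\partial_lu_2$, $F_2=-\partial_lu_1$ and $F_i=0$ otherwise. Choose a real smooth datum with $\hat u_1(0,\xi^\nu)=\ii\hat u_2(0,\xi^\nu)=\exp(-|\xi^\nu|^{1/2})$ for all $\nu$. Given a solution on $[0,\rho]$, let $a$ and $b$ be the Fourier coefficients of $u_1^{[1]}$ and $\ii u_2^{[2]}$ at $\xi=\xi^\nu$. Then
\[a'=\xi_le^{\ii\varphi}b,\qquad b'=\xi_le^{-\ii\varphi}a,\qquad\varphi(t)=\xi\cdot(\sigma_2-\sigma_1)W(t).\]
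Uniqueness for this ODE gives $b=\bar a$. Almost surely, $|\varphi|\le\pi/3$ on $[0,\rho]$ for all large $\nu$, and then
\[(\operatorname{Re}a^2)'=2\xi_l|a|^2\cos\varphi\ge\xi_l\operatorname{Re}a^2 .\]
Hence $|a(\rho)|^2\ge\exp(c\rho|\xi^\nu|-2|\xi^\nu|^{1/2})$. On $\{\rho>0\}$ these numbers grow faster than any power of $|\xi^\nu|$, so $u_1(\rho)$ is not even a distribution.
\end{proof}

\section{Absence of shocks and global well-posedness}\label{sec:global}

We now consider conservation laws of the form
\begin{equation}\label{eq:cons}
F_i=\sum_{j\ne i}\sum_{l=1}^d\partial_l\big[f_{ij}^l(u_j)\big],
\end{equation}
with smooth $f_{ij}^l:\R^{N_j}\to\R^{N_i}$ and blocks of any size. The diagonal blocks vanish, so Theorem \ref{thm:local} applies.

\begin{theorem}\label{thm:global}
Assume {\rm\textbf{(R)}} and \eqref{eq:cons}. Let $q\in[2,\infty)$, $s>1+d/q$ and $u_0\in H^{s,q}$, and let $(u,\tau)$ be the maximal solution.
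\begin{enumerate}[(i)]
\item Almost surely on $\{\tau<\infty\}$ one has $\sup_{t<\tau}\|u(t)\|_\infty=\infty$.
\item If the $f_{ij}^l$ are Lipschitz, then $\tau=\infty$ almost surely. Moreover, for all $p,T\in(0,\infty)$ and $r\in[2,\infty)$ there is a constant $C$, independent of $u_0$, such that
\[\E\sup_{t\le T}\|u(t)\|_{1,r}^p\le C\|u_0\|_{1,r}^p .\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $f_{ij}^l(0)=0$. This time we apply the resolvent to the whole flux, and put
\[y_{ij}=\sum_lP_{ij}^l\big[f_{ij}^l(u_j)\big],\qquad z_i=u_i+\sum_{j\ne i}y_{ij}.\]
Since $f_{ij}^l(u_j)$ involves only the $j$-th block, the chain rule gives $d_jf_{ij}^l(u_j)=Df_{ij}^l(u_j)F_j\,dt$. By \eqref{eq:P} we have $F_i+\frac12\sum_{j\ne i}\Delta_{ij}y_{ij}=\lambda\sum_{j\ne i}y_{ij}$. So Lemma \ref{lem:frame} yields
\begin{equation}\label{eq:semilinear}
d_iz_i=\sum_{j\ne i}\Big(\lambda y_{ij}+\sum_lP_{ij}^l\big[Df_{ij}^l(u_j)F_j\big]\Big)dt+\sum_{j\ne i}\sum_kD_{ijk}y_{ij}\,dW^k .
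\end{equation}
No term on the right loses a derivative.

Let $(s',r)=(s,q)$, or let $s'=1$ and $r\in[2,\infty)$. In both cases $u$ is continuous in $H^{s',r}$. Let $\rho\le T$ be a stopping time with $\rho<\tau$, and suppose that on $[0,\rho]$, for all $i\ne j$ and all $l$,
\begin{equation}\label{eq:L}
\|f_{ij}^l(u_j)\|_{s',r}+\|Df_{ij}^l(u_j)F_j\|_{s'-1,r}\le L\|u\|_{s',r}.
\end{equation}
By \eqref{eq:P} we can choose $\lambda$, depending on $L$, such that $\|z-u\|_{s',r}\le\frac12\|u\|_{s',r}$. Again by \eqref{eq:P}, the drift and the diffusion coefficients in \eqref{eq:semilinear} are then bounded in $H^{s',r}$ by $C\|z\|_{s',r}$. Lemma \ref{lem:moment}, applied to $(\partial^\gamma z)_{|\gamma|\le s'}$, gives
\begin{equation}\label{eq:apriori}
\E\sup_{t\le\rho}\|u(t)\|_{s',r}^p\le C\|u_0\|_{s',r}^p,
\end{equation}
where $C$ depends on $L$ and $T$ but not on $\rho$.

(i): Let $\tau_R$ be the first time at which $\|u\|_{s,q}\ge R$. For $K>\|u_0\|_\infty$ let $\varsigma_K$ be the first time before $\tau$ at which $\|u\|_\infty\ge K$. Both are $\infty$ if there is no such time. Take $\rho=T\wedge\tau_R\wedge\varsigma_K$ and $(s',r)=(s,q)$. We have $|f_{ij}^l(u_j)|\le C_K|u|$. All other terms on the left of \eqref{eq:L} are sums of products
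\[G(u)\,\partial^{\gamma_1}u\cdots\partial^{\gamma_a}u,\qquad a\ge1,\quad|\gamma_1|+\dots+|\gamma_a|\le s,\]
with smooth $G$. By Facts \ref{facts}(i), \eqref{eq:L} holds with $L$ depending on $K$ but not on $R$. Letting $R\to\infty$ in \eqref{eq:apriori}, we find that $\|u\|_{s,q}$ is almost surely bounded on $[0,T\wedge\tau\wedge\varsigma_K)$. By maximality, $\P(\tau\le T,\ \varsigma_K=\infty)=0$. Since $T$ and $K$ are arbitrary, (i) follows.

(ii): For Lipschitz fluxes $|F_j|\le C|\nabla u|$, so \eqref{eq:L} holds with $s'=1$ and a fixed $L$ on all of $[0,\tau)$. Take $\rho=T\wedge\tau_R$ in \eqref{eq:apriori} and let $R\to\infty$. This gives the stated estimate on $[0,T\wedge\tau)$. For $r>d$ it bounds $\|u\|_\infty$, so $\tau=\infty$ by (i).
\end{proof}

\begin{example}
Let $\Sigma:\R^{d\times d}\to\R$ be a smooth stored energy and let $\sigma\ne0$. The equations of elastodynamics for the strain $G$ and the velocity $v$, with noise on the velocity only, are
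\[dG=\nabla v\,dt,\qquad dv=\Div D\Sigma(G)\,dt+\sigma\sum_{k=1}^d\partial_kv\circ dW^k .\]
If $D^2\Sigma$ is bounded, then every smooth datum has a unique global smooth solution almost surely. No convexity of $\Sigma$ is required. By \eqref{eq:frameeq},
\[\frac d{dt}\int\Big(\frac12|v|^2+\Sigma(G)\Big)=\int\big(v\cdot\Div D\Sigma(G)+D\Sigma(G):\nabla v\big)=0,\]
so the energy is conserved along every path. For comparison, take $\sigma=0$, $d=1$ and the Lipschitz stress $f(w)=2w+\sqrt{1+w^2}$. By the argument of Lax \cite{Lax64}, every nonconstant smooth periodic datum then develops an infinite gradient in finite time, while the solution stays bounded.

Theorem \ref{thm:global} applies in the same way to Maxwell's equations
\[\partial_t\mathbf D=\curl\mathbf H(\mathbf B),\qquad\partial_t\mathbf B=-\curl\mathbf E(\mathbf D),\]
with noise on one of the two fields. It also applies to Lagrangian gas dynamics, which is \eqref{eq:psystem} with $f(w)=-w^{-\gamma}$, once $f$ is modified outside a compact subset of $(0,\infty)$. It shows that the flow remains smooth as long as the specific volume $w$ stays away from $0$ and $\infty$.
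\end{example}

In dimension one the conserved energy allows us to go beyond Lipschitz fluxes.

\begin{theorem}\label{thm:poly}
Let $d=m=1$ and $\sigma\ne0$. Let $f$ be a polynomial of odd degree with positive leading coefficient. Then for every smooth datum, \eqref{eq:psystem} has a unique smooth solution on $[0,\infty)$.
\end{theorem}

\begin{proof}
Rescaling $t$ and $v$ multiplies $f$ by a positive constant, and $W$ may be replaced by $-W$. So we can assume $\sigma=\sqrt2$. Write $f,f',\Phi$ for $f(w),f'(w),\Phi(w)$, where $\Phi\ge1$ is a primitive of $f$. Then $|f|\le C\Phi$ and $f'\ge-C$. The maximal $H^{2,2}$-solution is smooth and satisfies
\[dw=v_x\,dt,\qquad dv=(v_{xx}+f_x)\,dt+\sigma v_x\,dW .\]
Let $\bar\phi$ be the mean of $\phi$, and let $\partial^{-1}\phi$ be the primitive of $\phi-\bar\phi$ with mean zero. Then $\|\partial^{-1}\phi\|_\infty\le C\|\phi\|_1$. The means $\bar w$ and $\bar v$ are constant. We work on $[0,\rho]$, where $\rho=T\wedge\tau_R$ as in the previous proof. Constants may depend on $T$ and the datum, but not on $R$.

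{\em Step 1} - The kinetic energy at a fixed point. Let $\kappa=v^2/2$ and $e=\kappa+\Phi$. By It\^o's formula,
\[de=\big(\kappa_{xx}+(vf)_x\big)dt+\sigma\kappa_x\,dW .\]
Thus $\int e$ is constant, and so $E=\partial^{-1}e$, $\partial^{-1}\kappa$, $\partial^{-1}v$, $\bar\kappa$ and $\bar f$ are bounded by constants. We have $dE=(\kappa_x+vf-\overline{vf})\,dt+\sigma(\kappa-\bar\kappa)\,dW$. Since $\int E\kappa_x=-\int e(\kappa-\bar\kappa)$, this gives
\[d\,\frac12\int E^2=\Big(-\int\Phi(\kappa-\bar\kappa)+\int Evf\Big)dt+\sigma\Big(\int E\kappa\Big)dW .\]
Here $|Evf|\le C|v|\Phi\le\frac12\kappa\Phi+C\Phi$, and the stochastic integrand is bounded. Hence $\int_0^\rho\int\kappa\Phi$ has moments of every order, bounded independently of $R$. The same is then true of $\int_0^\rho\|vf\|_1\,dt$. Finally,
\[d\,\partial^{-1}E=\big(\kappa-\bar\kappa+\partial^{-1}(vf)\big)dt+\sigma\partial^{-1}\kappa\,dW .\]
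Integrating in time and solving for the integral of $\kappa$, we obtain for all $p<\infty$
\begin{equation}\label{eq:kinetic}
\sup_{x\in\T}\E\Big(\int_0^\rho v(t,x)^2\,dt\Big)^p\le C_p .
\end{equation}

{\em Step 2} - Integrability of $w$. The function $y=w-\partial^{-1}v$ satisfies
\begin{equation}\label{eq:y}
dy=(\bar f-f)\,dt-\sigma(v-\bar v)\,dW .
\end{equation}
Fix $x$ and put $M(t)=\partial^{-1}v(t,x)-\sigma\int_0^t(v(\cdot,x)-\bar v)\,dW$. Then $(w-M)'=\bar f-f(w)$. This has the opposite sign to $w$ once $|w|$ exceeds a constant. It follows that
\[\sup_{t\le\rho}|w(t,x)|\le C+2\sup_{t\le\rho}|M(t)| .\]
By \eqref{eq:kinetic} and the Burkholder--Davis--Gundy inequality, all moments of the right side are bounded uniformly in $x$ and $R$. Integrate over $x$ and let $R\to\infty$. We find that $\|f\|_4+\|f'\|_4$ is almost surely bounded on $[0,T\wedge\tau)$.

{\em Step 3} - The gradient. Stop also when $\|f\|_4+\|f'\|_4$ reaches a large number $K$, and let constants depend on $K$. Put
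\[a=y_x=w_x-v+\bar v,\qquad b=v_x-f .\]
By \eqref{eq:y}, $da=-f'w_x\,dt-\sigma v_x\,dW$. Let $d_2$ be the differential in the frame of $v$. Then $d_2v_x=f_{xx}\,dt$, and $d_2f=(f'v_x+f_{xx})\,dt-\sigma f_x\,dW$ by Lemma \ref{lem:frame}. Hence
\[d_2b=h\,dt+g\,dW,\qquad h=-f'(b+f),\qquad g=\sigma f'w_x .\]
The operator $\Lambda=(1-\partial_x^2)^{-1}$ is convolution with a strictly positive Lipschitz function on $\T$. So $\beta=\Lambda(b^2)$ is comparable to $\|b\|_2^2$ at every point. Lemma \ref{lem:frame}, applied to $b^2$, gives
\[d\beta=\big(\beta-b^2+2\sigma\partial_x\Lambda(bg)+\Lambda(2bh+g^2)\big)dt+\big(\sigma\beta_x+2\Lambda(bg)\big)dW .\]
The term $-b^2$ will absorb the It\^o corrections coming from $a$. Define
\[Z=1+a^2+20\beta,\qquad X=\int Z^2 .\]
Then $1+\|a\|_4+\|b\|_2\le CX^{1/4}$. From this we obtain in turn that $\|v_x\|_2$, $\|v-\bar v\|_\infty$, $\|w_x\|_4$ and $\|g\|_2$ are at most $CX^{1/4}$.

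Since $f'\ge-C$, we have $bh\le Cb^2+|b||ff'|$. Therefore the drift of $\beta$ is at most $-b^2+CX^{1/2}$, and its diffusion coefficient is at most $CX^{1/2}$ in modulus. The drift of $a^2$ is
\[-2f'a(a+v-\bar v)+2(b+f)^2\le4b^2+Ca^2+C(f^2+f'^2)X^{1/2},\]
and the square of its diffusion coefficient is $8a^2v_x^2\le16Z(b^2+f^2)$. Consequently the drift of $Z^2$ is at most
\[(8-40+32)Zb^2+CZ^2+CZ(1+f^2+f'^2)X^{1/2}+CX .\]
The first term vanishes. By the Cauchy--Schwarz inequality, the integral of the others over $\T$ is at most $CX$. Thus $e^{-Ct}X$, stopped as above, is a nonnegative local supermartingale. The probability that $X$ reaches a level $L$ before the stopping time is therefore at most $e^{CT}X(0)/L$.

Let $R\to\infty$, then $L\to\infty$, and then $K\to\infty$, using Step 2. It follows that $X$ is almost surely bounded on $[0,T\wedge\tau)$. Hence so are $\|w\|_\infty$ and $\|v\|_\infty$. Theorem \ref{thm:global}(i) gives $\tau=\infty$.
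\end{proof}

\appendix
\section{A moment estimate in $L^q$-spaces}

The following standard form of Gronwall's lemma was used in Sections \ref{sec:local} and \ref{sec:global}.

\begin{lemma}\label{lem:moment}
Let $q\in[2,\infty)$ and let $\rho\le T$ be a stopping time. Let $z=(z_1,\dots,z_n)$ be adapted and continuous in $L^q$, with $z(0)$ deterministic. Suppose that on $[0,\rho]$,
\[d_iz_i=(\ell_i+h_i)\,dt+\sum_kg_{ik}\,dW^k,\]
where the integrands have bounded paths in $L^q$, and
\[\int|z_i|^{q-2}z_i\cdot\ell_i\le K\|z\|_q^q,\qquad\|h_i\|_q+\|g_{ik}\|_q\le K(\|z\|_q+\psi)\]
for a continuous adapted process $\psi\ge0$. Then for all $p\in(0,\infty)$,
\[\E\sup_{t\le\rho}\|z(t)\|_q^p\le C\Big(\|z(0)\|_q^p+\E\sup_{t\le\rho}\psi(t)^p\Big),\]
where $C$ depends only on $p,q,K,T,n$ and $m$.
\end{lemma}

\begin{proof}
The map $\phi\mapsto\|\phi\|_q^q$ is twice continuously differentiable on $L^q$. Apply It\^o's formula \cite{BNVW} to $X=\sum_i\|z_i^{[i]}\|_q^q=\|z\|_q^q$. By H\"older's and Young's inequalities,
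\[dX=a\,dt+\sum_kb_k\,dW^k,\qquad a\le C(X+\psi^q),\qquad|b_k|\le C(X+\psi^q).\]
Stop all processes at $\rho$. By further stopping and monotone convergence we may assume that $X$ is bounded. Let $I=[t_0,t_0+\delta]$ with $\delta\le1$. For continuous local martingales the Burkholder--Davis--Gundy inequality holds for every positive exponent, and it gives
\[\E\sup_IX^{p/q}\le C\,\E X(t_0)^{p/q}+C\delta^{p/(2q)}\Big(\E\sup_IX^{p/q}+\E\sup_{t\le\rho}\psi^p\Big).\]
Choose $\delta$ with $C\delta^{p/(2q)}\le\frac12$, absorb the supremum of $X$ on the left, and iterate over finitely many intervals.
\end{proof}

\end{document}
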